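\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\widetilde Z}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\GF}{\mathrm{GF}(2)}
\newcommand{\code}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\BIS}{\textup{\textsc{\#BIS}}}
\newcommand{\BMT}{\textup{\textsc{Binary}}\allowbreak\textup{\textsc{Matroid}}\allowbreak\textup{\textsc{Tutte}}}
\newcommand{\APred}{\leq_{\mathrm{AP}}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\RP}{\mathrm{RP}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the hardness of approximating\\
the Tutte polynomial of a binary matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goldberg and Jerrum classified the difficulty of approximating the Tutte
polynomial of a binary matroid at parameters $q\geq2$ and $\gamma$. Outside
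the line $\gamma=0$ and three special points, (i)~there is no FPRAS for
$\gamma<0$ unless $\NP=\RP$, and (ii)~the problem is \BIS-hard for $\gamma>0$.
Their proof rests on two earlier papers about graphs, one of which analyses a
phase transition of the random cluster model. We give a short proof of the
whole classification that needs neither paper. For~(ii) there is a single
reduction, which replaces the entries of a triangular matrix by random blocks.
Its analysis is one estimate for the rank of a random matrix, and it is valid
for every $q>1$. For~(i) there is a single reduction from maximum cut.

\medskip\noindent
\emph{Keywords:} Tutte polynomial, binary matroid, approximate counting,
random matrix.
\end{abstract}

\section{Introduction}

Take a matroid $M$ with ground set $E$ and rank function $r$, and give each
element $e$ a real weight $\gamma_e$. In Sokal's normalisation~\cite{Sokal},
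the multivariate Tutte polynomial of $M$ is
\begin{equation}\label{eq:def}
\Z(M;q,\boldsymbol\gamma)=\sum_{A\subseteq E}q^{-r(A)}\prod_{e\in A}\gamma_e .
\end{equation}
We write $\Z(M;q,\gamma)$ if all weights equal $\gamma$. For $\gamma\neq0$, the
classical coordinates of the point $(q,\gamma)$ are $x=1+q/\gamma$ and
$y=1+\gamma$.

Jaeger, Vertigan and Welsh~\cite{JVW} determined the complexity of exact
evaluation on graphs. The tractable cases include the three \emph{special
points} $(q,\gamma)=(4,-2)$, $(2,-2)$ and $(2,-1)$, which remain tractable for
binary matroids. As for approximation on graphs, Jerrum and Sinclair~\cite{JS}
found a fully polynomial randomised approximation scheme (FPRAS) for $q=2$ and
$\gamma>0$. Goldberg and Jerrum ruled out an FPRAS at many points with
$\gamma<0$, assuming $\NP\neq\RP$~\cite{GJ08}. They also proved that for $q>2$
and $\gamma>0$ the problem is at least as hard as \BIS, the problem of counting
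independent sets in a bipartite graph~\cite{GJ12}. Whether \BIS\ has an FPRAS is
still open; see Liu and Yin~\cite{LY} for a recent account.

In~\cite{GJ13}, Goldberg and Jerrum treated binary matroids at all points with
$q\geq2$. Their result is Theorem~\ref{thm:main} below. For $\gamma<0$, their
proof combines~\cite{GJ08} with matroid duality. For $\gamma>0$ and $q>2$, it
invokes the main theorem of~\cite{GJ12}, which needs a delicate analysis of the
random cluster model on a pair of cliques. For $\gamma>0$ and $q=2$, it passes
from \BIS\ to a Potts model on hypergraphs, then to binary matroids with a
weight that depends on the input, and finally to a fixed weight. The first and
last of these three steps again rely on~\cite{GJ12}.

We prove the theorem directly. The starting point is that $a$ random vectors in
a space of dimension $d$ have rank close to $\min(a,d)$. So $q^{-\mathrm{rank}}$
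is usually close to $q^{-a}+q^{-d}$, unless $a$ is near $d$. Substituting this
in~\eqref{eq:def} and using the binomial theorem suggests that a random
$d\times N$ matrix $R$ has
\[
\Z(R;q,\gamma)\approx(1+\gamma/q)^N+q^{-d}(1+\gamma)^N .
\]
We show that this holds uniformly in $d$, because a binomial variable is
unlikely to be near any given integer. A block of random columns therefore
behaves like a Boolean variable, which either adds a whole subspace to the span
or leaves the span alone. Such variables encode \BIS\ immediately, with no
hypergraphs and no change of weight.

This argument makes no distinction between $q=2$ and $q>2$. It also covers
$1<q<2$, a range for which we have not found a previous hardness result. The
condition $q>1$ cannot be relaxed unless \BIS\ has an FPRAS, since Anari, Liu,
Oveis Gharan and Vinzant~\cite{ALOV} give an FPRAS for all matroids when
$0<q\leq1$ and $\gamma>0$. The matroids we build need not be graphic, so we do
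not recover the results of~\cite{GJ08,GJ12} for graphs.

Several of the ideas have precedents. Using a gadget with two coexisting phases
as a Boolean variable is the plan of~\cite{GJ12}. Random columns drawn from a
subspace appear in~\cite{GJ13}, where they are analysed through Ising spins and
hence only at $q=2$. At $q=2$, our two-term formula is essentially the familiar
average weight enumerator of a random linear code. The encoding of independent
sets as downsets comes from Dyer, Goldberg, Greenhill and Jerrum~\cite{DGGJ},
and Diophantine approximation was used to balance gadgets by Galanis, Goldberg
and Jerrum~\cite{GGJ}. For $\gamma<0$ we follow~\cite{GJ08} in playing large
weights against a weight near $-1$, and we obtain these weights by the standard
series and parallel extensions~\cite{JVW,Sokal}.

\subsection{Binary matroids and their Tutte polynomial}

We identify a binary matroid with a matrix $M$ over $\GF$ that represents it.
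The ground set $E$ indexes the columns, which may repeat. For $A\subseteq E$,
the span of the columns in $A$ is $\langle A\rangle$, and
$r(A)=\dim\langle A\rangle$. Each fixed pair $(q,\gamma)$ gives the following
problem.

\begin{description}
\item[Problem] $\BMT(q,\gamma)$.
\item[Instance] A matrix $M$ over $\GF$.
\item[Output] $\Z(M;q,\gamma)$.
\end{description}

Let $\code$ be the row space of $M$. Gaussian elimination produces a matrix
$M^*$ with row space $\code^\perp$. This represents the dual matroid, whose rank
function is $r^*(A)=|A|+r(E\setminus A)-r(E)$ \cite[Chapter~2]{Oxley}.
Substituting in~\eqref{eq:def} gives, for $\gamma\neq0$,
\begin{equation}\label{eq:dual}
\Z(M^*;q,q/\gamma)=q^{r(E)}\gamma^{-|E|}\,\Z(M;q,\gamma).
\end{equation}
The map $\gamma\mapsto q/\gamma$ exchanges $x$ and $y$, and it permutes the
special points.

\subsection{Approximation schemes and reductions}

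A \emph{randomised approximation scheme} for a real-valued function $f$ takes an
instance $I$ and a tolerance $\eps\in(0,1)$. With probability at least $3/4$ it
returns a rational between $e^{-\eps}f(I)$ and $e^{\eps}f(I)$. It is an
\emph{FPRAS} if its running time is polynomial in $|I|$ and $1/\eps$. Taking the
median of repeated runs makes the failure probability smaller than any chosen
constant.

An \emph{AP-reduction} from $f$ to $g$, written $f\APred g$, is an FPRAS for $f$
that may call any randomised approximation scheme for $g$ as an oracle, with
inverse-polynomial tolerances~\cite{DGGJ}. Under these reductions, the following
problem is complete for the class $\#\mathrm{RH}\Pi_1$~\cite{DGGJ}.

\begin{description}
\item[Problem] $\BIS$.
\item[Instance] A bipartite graph $B$.
\item[Output] The number $i(B)$ of independent sets of $B$.
\end{description}

A real number is \emph{efficiently approximable} if it has an FPRAS when viewed
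as a constant function. Suppose that $q$ and $\gamma$ are efficiently
approximable, and that $c\neq0$ is given by a fixed expression in $q$ and
$\gamma$ using arithmetic operations and logarithms. Such an expression is
locally Lipschitz, so $c$ is efficiently approximable too. Running its scheme
with tolerance $\eps/k$ estimates $c^k$ within a factor $e^{\pm\eps}$ in time
polynomial in $k$ and $1/\eps$. We use these facts without further comment.

\section{Approximating the Tutte polynomial of a binary matroid}

\begin{theorem}[Goldberg and Jerrum~\cite{GJ13}]\label{thm:main}
Let $q\geq2$ and $\gamma$ be efficiently approximable.
\begin{enumerate}
\item\label{it:easy} When $\gamma=0$ or $(q,\gamma)$ is a special point,
$\BMT(q,\gamma)$ has an exact polynomial-time algorithm.
\item\label{it:neg} When $\gamma<0$ and $(q,\gamma)$ is not a special point,
$\BMT(q,\gamma)$ has no FPRAS unless $\NP=\RP$.
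\item\label{it:pos} When $\gamma>0$, we have $\BIS\APred\BMT(q,\gamma)$.
\end{enumerate}
\end{theorem}

Most of the work is in Item~\ref{it:pos}, which we prove for all $q>1$. The
steps are
\begin{enumerate}
\item the two-term estimate for one random matrix (Lemma~\ref{lem:one}),
\item its extension to several blocks of random columns
(Lemma~\ref{lem:many}), and
\item a choice of blocks that counts independent sets (Lemma~\ref{lem:bis}).
\end{enumerate}
Item~\ref{it:neg} is treated in Sections~\ref{sec:sp} and~\ref{sec:cut}, and
Item~\ref{it:easy} in Section~\ref{sec:proof}.

\subsection{The Tutte polynomial of a random matrix}

In this subsection and the next, $q>1$ and $\gamma>0$ are fixed. We abbreviate
$\Z(M;q,\gamma)$ to $\Z(M)$ and put
\[
\alpha=1+\gamma/q,\qquad \beta=1+\gamma .
\]

\begin{lemma}\label{lem:one}
There is a constant $C=C(q,\gamma)$ with the following property. Let $N\geq1$
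and $d\geq0$ be integers, let $R$ be a uniformly random $d\times N$ matrix over
$\GF$, and let $T=\alpha^N+q^{-d}\beta^N$. Then
\[
\Ex\,\bigl|\Z(R)-T\bigr|\leq CN^{-1/2}\,T .
\]
\end{lemma}

\begin{proof}
Fix a set $A$ of $a$ columns, and put $m=\min(a,d)$ and $h=|a-d|$. Read by
columns if $a\leq d$, and by rows otherwise, the submatrix on $A$ consists of $m$
independent uniform vectors of length $m+h$. Reveal them one at a time. Whatever
has been revealed, the $j$th vector lies in the span of its predecessors with
probability at most $2^{j-1-m-h}$. The number of $j$ for which this happens is
$m-r(A)$. Hence
\[
\Ex\,q^{m-r(A)}\leq\prod_{j=1}^m\bigl(1+(q-1)2^{j-1-m-h}\bigr)
\leq\exp(q\,2^{-h})\leq1+e^q2^{-h},
\]
where the last step uses convexity of the exponential. Now
$q^{-a}+q^{-d}=q^{-m}(1+q^{-h})$ and $q^{m-r(A)}\geq1$. So, with
$g(h)=e^q2^{-h}+q^{-h}$,
\begin{equation}\label{eq:term}
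\Ex\,\bigl|q^{-r(A)}-q^{-a}-q^{-d}\bigr|\leq q^{-m}g(h)
\leq(q^{-a}+q^{-d})\,g(|a-d|).
\end{equation}

Let $t_a=\binom Na\gamma^a(q^{-a}+q^{-d})$. By the binomial theorem,
$\sum_at_a=T$. Multiplying~\eqref{eq:term} by $\gamma^{a}$ and summing over all
$A$ therefore gives
\[
\Ex\,\bigl|\Z(R)-T\bigr|\leq\sum_{a=0}^Nt_a\,g(|a-d|)
\leq2\Bigl(\max_at_a\Bigr)\sum_{h\geq0}g(h).
\]
The last series converges because $q>1$. For fixed $z>0$, Stirling's formula
gives the standard bound $\max_a\binom Naz^a=O(N^{-1/2}(1+z)^N)$ on the largest
term of a binomial expansion. Applying it to $z=\gamma/q$ and $z=\gamma$ shows
that $\max_at_a=O(N^{-1/2}T)$, with a constant that does not depend on $d$.
\end{proof}

Since the estimate is uniform in $d$, it can be applied in any quotient space.
This lets us handle several blocks one after another.

\begin{lemma}\label{lem:many}
Let $U_1,\dots,U_n$ be subspaces of $\GF^k$, and write $U_S=\sum_{i\in S}U_i$.
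Let the columns of $M$ form blocks $E_1,\dots,E_n$, where $E_i$ consists of $N$
uniformly random vectors of $U_i$ and all choices are independent. Put
\[
Y=\sum_{S\subseteq\{1,\dots,n\}}\alpha^{N(n-|S|)}\beta^{N|S|}q^{-\dim U_S}.
\]
Then $\Ex\,|\Z(M)-Y|\leq\bigl((1+\eta)^n-1\bigr)Y$, where $\eta=CN^{-1/2}$.
\end{lemma}

\begin{proof}
For $0\leq i\leq n$, define
\[
Y_i=\sum_{A\subseteq E_1\cup\dots\cup E_i}\;\sum_{S\subseteq\{i+1,\dots,n\}}
\gamma^{|A|}\alpha^{N(n-i-|S|)}\beta^{N|S|}q^{-\dim(\langle A\rangle+U_S)} .
\]
Thus $Y_0=Y$ and $Y_n=\Z(M)$. To compare $Y_{i-1}$ with $Y_i$, condition on the
vectors in the first $i-1$ blocks. For $A\subseteq E_1\cup\dots\cup E_{i-1}$ and
$S\subseteq\{i+1,\dots,n\}$, let
\[
X=\langle A\rangle+U_S,\qquad d=\dim\bigl((X+U_i)/X\bigr),\qquad
w=\gamma^{|A|}\alpha^{N(n-i-|S|)}\beta^{N|S|}q^{-\dim X}.
\]
The two terms of $Y_{i-1}$ indexed by $(A,S)$ and $(A,S\cup\{i\})$ add up to
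$w\,(\alpha^N+q^{-d}\beta^N)$. The terms of $Y_i$ indexed by $(A\cup A',S)$ with
$A'\subseteq E_i$ add up to $w\,\Z(R)$, where the columns of $R$ are the images
of the vectors of $E_i$ in $(X+U_i)/X$. The map $U_i\to(X+U_i)/X$ is linear and
onto, so in any basis $R$ is a uniformly random $d\times N$ matrix.

Apply Lemma~\ref{lem:one} to each pair $(A,S)$, sum over the pairs, and remove
the conditioning. This gives $\Ex|Y_i-Y_{i-1}|\leq\eta\,\Ex Y_{i-1}$. Writing
$\Delta_i=\Ex|Y_i-Y|$, we get $\Delta_i\leq\Delta_{i-1}+\eta(Y+\Delta_{i-1})$.
So $Y+\Delta_i\leq(1+\eta)^iY$ by induction on $i$.
\end{proof}

\subsection{Reduction from \BIS}

\begin{lemma}\label{lem:bis}
If $q>1$ and $\gamma>0$ are efficiently approximable, then
$\BIS\APred\BMT(q,\gamma)$.
\end{lemma}

\begin{proof}
Let $B$ be a bipartite graph with parts $V_1$ and $V_2$, where
$V_1\cup V_2=\{1,\dots,n\}$ and $n\geq1$, and let $\eps\in(0,1)$ be the
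tolerance. For a vertex set $S$, let $\overline S$ consist of $S$ together with
all neighbours of $S\cap V_1$. Then $\overline S=S$ exactly when
$(S\cap V_1)\cup(V_2\setminus S)$ is independent. So precisely $i(B)$ sets
satisfy $\overline S=S$.

Given positive integers $D$ and $N$, let $M$ be an $n\times n$ array of
$D\times N$ blocks. The block in position $(j,i)$ is uniformly random if
$j\in\overline{\{i\}}$ and is zero otherwise, and the random blocks are
independent. This is the setting of Lemma~\ref{lem:many}, with $U_i$ the
coordinate subspace on the rows belonging to $\overline{\{i\}}$. Thus
$\dim U_S=D|\overline S|$. With $\theta=\log_q(\beta/\alpha)$, which lies in
$(0,1)$, we have
\begin{equation}\label{eq:Y}
\alpha^{-Nn}\,Y=\sum_Sq^{(\theta N-D)|S|}\;q^{-D(|\overline S|-|S|)} .
\end{equation}
We want the first factor to be close to $1$, and the second to be negligible
unless $\overline S=S$. So we need $D$ large and $D\approx\theta N$.

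Let $Q=\lceil Kn^2/\eps^2\rceil$, where $K$ is a sufficiently large constant
depending only on $q$ and $\gamma$. Compute a rational $\hat\theta\in[0,1]$ with
$|\hat\theta-\theta|\leq Q^{-3}$. Dirichlet's approximation theorem (the
pigeonhole principle) says that for every real $\xi$, one of
$\xi,2\xi,\dots,Q\xi$ is within $1/Q$ of an integer. Taking $\xi=Q\hat\theta$
and trying all $Q$ multiples, we find $N\in\{Q,2Q,\dots,Q^2\}$ and an integer
$D$ with $|\hat\theta N-D|\leq1/Q$. Then
\[
|\theta N-D|\leq2/Q\qquad\text{and}\qquad\theta Q-2\leq D\leq N .
\]
In particular $M$ has polynomial size. By~\eqref{eq:Y},
\[
q^{-2n/Q}\,i(B)\leq\alpha^{-Nn}\,Y\leq q^{2n/Q}\bigl(i(B)+2^nq^{-D}\bigr).
\]
For $K$ large we have $q^{2n/Q}\leq e^{\eps/8}$ and $2^nq^{-D}\leq\eps/8$. Since
$i(B)\geq1$, it follows that $\alpha^{-Nn}Y$ is within a factor $e^{\pm\eps/4}$
of $i(B)$.

As $N\geq Q$, we also have $(1+\eta)^n-1\leq e^{C\eps/\sqrt K}-1\leq\eps/64$ for
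$K$ large. By Lemma~\ref{lem:many} and Markov's inequality,
$|\Z(M)-Y|\leq\eps Y/8$ with probability at least $7/8$. In that event $\Z(M)$
is within a factor $e^{\pm\eps/4}$ of $Y$.

The reduction samples $M$, estimates $\Z(M)$ with the oracle, estimates
$\alpha^{Nn}$, and returns the quotient. Both estimates use tolerance $\eps/4$.
We amplify them, and the computation of $\hat\theta$, so that the total
probability of a failure among the three is at most $1/8$. With probability at
least $3/4$, the output is then within a factor $e^{\pm\eps}$ of $i(B)$.
\end{proof}

\subsection{Series and parallel extensions}\label{sec:sp}

We now turn to $\gamma<0$. Fix $q\geq2$. Say that a weight $w$ \emph{implements}
a weight $w'$ if any column of weight $w'$ can be replaced, by a fixed rule,
with columns of weight $w$, so that~\eqref{eq:def} is multiplied by a nonzero
constant. The rule may add new rows. Implementations can be composed. We need
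only the two standard ones, whose constants are rational functions of $q$
and~$w$.

\begin{lemma}\label{lem:sp}
Let $w\neq0$, let $k\geq1$ be an integer, and put $z=1+q/w$. Using $k$ columns,
$w$ implements
\begin{enumerate}
\item[(a)] the weight $(1+w)^k-1$, with constant $1$;
\item[(b)] the weight $q/(z^k-1)$, with constant $s=(w/q)^k(z^k-1)$, provided
$z^k\neq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be the column to be replaced. For~(a), use $k$ copies of $c$. Every
nonempty set of copies has the same span as $c$, and the weights of these sets
add up to $(1+w)^k-1$.

For~(b), add $k-1$ zero rows, with unit vectors $f_1,\dots,f_{k-1}$, and replace
$c$ by the columns $f_1,\dots,f_{k-1}$ and $c+f_1+\dots+f_{k-1}$. Let $A$ be a
set of the other columns. Adding $j<k$ new columns to $A$ gives rank $r(A)+j$.
Adding all $k$ gives rank $r(A\cup\{c\})+k-1$. Summing over the subsets of new
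columns therefore gives
\[
\bigl((1+w/q)^k-(w/q)^k\bigr)q^{-r(A)}+w^kq^{1-k}q^{-r(A\cup\{c\})}
=s\Bigl(q^{-r(A)}+\frac q{z^k-1}\,q^{-r(A\cup\{c\})}\Bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:uv}
Suppose that $q\geq2$, $\gamma<0$, $x\leq y$, and $(q,\gamma)$ is not special.
Then $\gamma$ implements some $u\in(-2,0)$ and some $v>0$.
\end{lemma}

\begin{proof}
If $x<-1$, use Lemma~\ref{lem:sp}(b) with $w=\gamma$. A large odd $k$ gives $u$,
and $k=2$ gives~$v$.

Otherwise $-1\leq x\leq y<1$. The case $x=y=-1$ is the special point $(4,-2)$,
so $|y|<1$ and we may take $u=\gamma$. By Lemma~\ref{lem:sp}(a), $\gamma$
implements $w=y^2-1\in[-1,0)$. Now $1+q/w\leq1-q\leq-1$. Equality throughout
would force $y=0$ and $q=2$, which is the special point $(2,-1)$. So
$1+q/w<-1$, and Lemma~\ref{lem:sp}(b) with $k=2$ shows that $w$ implements a
positive weight.
\end{proof}

\subsection{Reduction from maximum cut}\label{sec:cut}

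Computing the largest number of edges in a bipartite subgraph of a given graph
is NP-hard~\cite{GJS}. A bounded-error randomised polynomial-time algorithm for
it would give $\NP\subseteq\mathrm{BPP}$, and hence $\NP=\RP$~\cite{Ko}.

\begin{lemma}\label{lem:cut}
Let $q$ and $\gamma$ be efficiently approximable and satisfy the hypotheses of
Lemma~\ref{lem:uv}. If $\BMT(q,\gamma)$ has an FPRAS, then $\NP=\RP$.
\end{lemma}

\begin{proof}
Let $G$ be a graph with vertices $1,\dots,n$ and a set $F$ of $m\geq1$ edges,
and let $\mu$ be the size of its maximum cut. Let $f_0,\dots,f_n$ be the unit
vectors of $\GF^{n+1}$. Form a matrix with a column $f_0+f_i+f_j$ for each edge
$ij$, and one further column $f_0$. For $A\subseteq F$, we have
$f_0\notin\langle A\rangle$ exactly when some linear functional $\phi$ has
$\phi(f_0)=1$ and vanishes on $A$. Such a functional exists exactly when the
equations $\phi(f_i)+\phi(f_j)=1$, $ij\in A$, are solvable, that is, when $A$ is
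bipartite.

Take $u$ and $v$ from Lemma~\ref{lem:uv}. Since $1+v>1$ and $|1+u|<1$, there are
integer constants $K_1$ and $K_2$, independent of $G$, such that
\[
t=(1+v)^{K_1m}-1\geq(2q)^{4m}
\qquad\text{and}\qquad
\delta=(1+u)^{2K_2m^2}\leq(1+t)^{-m}.
\]
Note that $\delta\geq0$. Give the edge columns weight $t$, and give $f_0$ weight
$\delta-1$. The value of~\eqref{eq:def} is then
\begin{align*}
W&=\sum_{A\subseteq F}t^{|A|}\bigl(q^{-r(A)}+(\delta-1)q^{-r(A\cup\{f_0\})}\bigr)\\
&=(1-1/q)\sum_{A\text{ bipartite}}t^{|A|}q^{-r(A)}
+\delta\sum_{A\subseteq F}t^{|A|}q^{-r(A\cup\{f_0\})}.
\end{align*}
All terms in the last line are nonnegative, and its second part is at most
$\delta(1+t)^m\leq1$. Hence $\frac12q^{-m}t^\mu\leq W\leq2^mt^\mu+1$. So
$W/t^\mu$ lies between $(2q)^{-m}$ and $(2q)^m$, and
$|\log_tW-\mu|\leq1/4$.

Use Lemma~\ref{lem:sp}(a) to replace all columns by copies of weight $u$ or $v$,
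and then use Lemma~\ref{lem:uv} to replace those by columns of weight $\gamma$.
The resulting matrix $M$ has $O(m^2)$ columns, and
$\Z(M;q,\gamma)=s_u^{2K_2m^2}s_v^{K_1m^2}\,W$, where $s_u$ and $s_v$ are the
nonzero constants of the two implementations. The numbers $s_u$, $s_v$ and $v$
are efficiently approximable. An FPRAS therefore lets us estimate $W$ within a
factor of $2$, and we can estimate $\ln t$ to any inverse-polynomial relative
error. Since $\log_t2\leq1/8$, this determines $\log_tW$ with error less than
$1/4$. Rounding to the nearest integer gives~$\mu$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Item~\ref{it:pos} is contained in Lemma~\ref{lem:bis}. For Item~\ref{it:neg},
identity~\eqref{eq:dual} shows that there is an FPRAS at $(q,\gamma)$ if and only
if there is one at $(q,q/\gamma)$. We may therefore assume $x\leq y$ and apply
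Lemma~\ref{lem:cut}.

Item~\ref{it:easy} is due to Jaeger, Vertigan and Welsh~\cite{JVW}, and here is
a direct verification. If $\gamma=0$ then $\Z=1$. A uniformly random vector of
the row space $\code$ vanishes on $A$ with probability $2^{-r(A)}$. So for
independent uniform $\sigma,\tau\in\code$, expanding the products gives
\begin{equation}\label{eq:code}
\Z(M;2,\gamma)=\Ex\prod_{e\in E}\bigl(1+\gamma[\sigma_e=0]\bigr),\qquad
\Z(M;4,\gamma)=\Ex\prod_{e\in E}\bigl(1+\gamma[\sigma_e=\tau_e=0]\bigr),
\end{equation}
where $[\,\cdot\,]$ is an indicator. Let $\one$ be the all-ones vector. The
first identity gives $\Z(M;2,-1)=[\one\in\code]/|\code|$, and the point $(2,-2)$
follows by~\eqref{eq:dual}. The second gives
$\Z(M;4,-2)=\Ex\,(-1)^{(\one+\sigma)\cdot(\one+\tau)}$. The average over $\tau$
is zero unless $\one+\sigma\in\code^\perp$, in which case it is
$(-1)^{(\one+\sigma)\cdot\one}$. Thus $\Z(M;4,-2)=(n_0-n_1)/|\code|$, where
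$n_b$ is the number of $\sigma\in\code$ with $\one+\sigma\in\code^\perp$ and
$(\one+\sigma)\cdot\one=b$. These conditions are linear equations over $\GF$, so
Gaussian elimination computes $n_0$ and $n_1$.
\end{proof}

\section{The weight enumerator and the cycle index polynomial}

We close by recalling how the two applications in~\cite{GJ13} follow from
Theorem~\ref{thm:main}. The weight enumerator of the code $\code$ is
$W_\code(\lambda)=\sum_{\sigma\in\code}\lambda^{\|\sigma\|}$, where $\|\sigma\|$
is the Hamming weight. For $\lambda\neq0$, the first formula in~\eqref{eq:code}
is Greene's identity~\cite{Greene}
\[
W_\code(\lambda)=\lambda^{|E|}\,|\code|\;\Z(M;2,1/\lambda-1).
\]
For efficiently approximable $\lambda$, approximating $W_\code(\lambda)$ is
therefore \BIS-hard if $0<\lambda<1$. For every other
$\lambda\notin\{-1,0,1\}$ there is no FPRAS unless $\NP=\RP$.

Next let $\sigma\in\code$ act on $E\times\GF$ by $(e,b)\mapsto(e,b+\sigma_e)$.
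This permutation has $2|E|-\|\sigma\|$ cycles. The cycle index polynomial of the
resulting group, which is the average of $z^{\#\text{cycles}}$ over its
elements, equals $z^{2|E|}W_\code(1/z)/|\code|$. Approximating it is thus
\BIS-hard at every integer $z\geq2$.

\end{document}
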